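\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\def\Pb{\mathbb{P}}
\def\Eb{\mathbb{E}}
\def\Zb{\mathbb{Z}}
\def\Ec{\mathcal{E}}
\def\Ac{\mathcal{A}}
\def\d{\mathrm{d}}
\def\ind{\mathbf{1}}
\def\re{\operatorname{Re}}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\numberwithin{equation}{section}
\title{The lattice effect for biased random walks on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove functional limit theorems for the biased random walk on a Galton-Watson tree conditioned to survive, throughout the sub-ballistic range $\beta>1$ and including the critical bias. In the supercritical case no moment of the offspring law is assumed. In the subcritical case the law may lie in any stable domain of attraction of index $\alpha\in(1,2]$. Above the critical bias the convergence is along geometric subsequences, and Ben Arous, Fribergh, Gantert and Hammond conjectured that subsequences are always needed. We disprove this with an explicit offspring law for which the walk with bias $2$ has a stable limit. We then show that the conjecture is nearly true: on every supercritical tree it fails for at most finitely many values of the bias.
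\end{abstract}

\section{Introduction}
This paper concerns the rate at which a biased random walk escapes from the root of a Galton-Watson tree with leaves. A strong bias pushes the walk into dead-ends, and leaving one of depth $H$ takes a time of order $\beta^H$. Since $H$ is an integer, the tail of this time is a power multiplied by a log-periodic function. This is the lattice effect, and it is the reason why the known limit theorems hold only along subsequences. Our main aim is to decide whether the periodic function is really non-constant.

We first describe the model. Let $\xi$ have the offspring law $(p_k)$, with generating function $f$ and mean $\mu$. If $\mu>1$ we condition the tree on survival. If $\mu<1$ we use Kesten's tree conditioned to survive \cite{ke}. From a vertex with $k$ children, the walk $(X_n)$ moves to the parent with probability $1/(1+\beta k)$ and to each child with probability $\beta/(1+\beta k)$. It starts at the root, from which it moves to a uniformly chosen child. We write $|v|$ for the generation of $v$ and $\Pb$ for the annealed law.

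The vertices with infinitely many descendants form the \emph{backbone}, and $\Delta_n$ is the first time at which $X$ is at a backbone vertex of generation $n$. A backbone vertex $v$ has $d_v\geq1$ children on the backbone and $B_v$ further children, the \emph{buds}. The pairs $(d_v,B_v)$ are independent copies of a pair $(d,B)$. The buds are the roots of independent subcritical Galton-Watson trees, the \emph{traps}, whose offspring law has generating function $h$ and mean $m$.
\begin{itemize}
\item If $\mu<1$, then $h=f$, $d=1$ and $B=\xi^*-1$, where $\Pb(\xi^*=k)=kp_k/\mu$.
\item If $\mu>1$ and $q$ is the extinction probability, then $h(s)=f(qs)/q$ and $m=f'(q)$. The pair $(d,B)$ is obtained by keeping each of $\xi$ children with probability $1-q$ and conditioning on the number $d$ kept being positive (see \cite{atne,lype}).
\end{itemize}
Throughout,
\[\beta>1,\qquad \beta_c=\frac1m,\qquad \gamma=\frac{\log\beta_c}{\log\beta},\qquad r=\frac{\beta}{\beta-1}.\]

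On the supercritical tree, Lyons, Pemantle and Peres \cite{lypepe} showed that the speed vanishes for $\beta\geq\beta_c$. For $\beta>\beta_c$ and $\Eb[\xi^2]<\infty$, Ben Arous, Fribergh, Gantert and Hammond \cite{bfgh} proved that $\Delta_n/n^{1/\gamma}$ converges in distribution along geometric subsequences, and that the full sequence does not converge when $\beta$ is large. They conjectured non-convergence for every $\beta>\beta_c$ \cite[Remark 1.1]{bfgh}, and noted that their method does not reach $\beta=\beta_c$ \cite[Remark 4.1]{bfgh}. Stable limits were later obtained by giving the edges random non-lattice biases \cite{baha,ha}.

Bowditch \cite{bo} extended the subsequential limit to supercritical laws attracted to a stable law of index $\alpha\in(1,2)$. He also treated the subcritical tree, for such laws and for laws of finite variance, proving a stable limit theorem when $\beta<\beta_c$ and the variance is infinite, and subsequential convergence of the one-dimensional laws of $\Delta_n$ when $\beta>\beta_c$. In \cite{bo2} he gave a functional limit theorem for randomly trapped walks on $\Zb$, under a hypothesis on the Laplace transforms of the trapping times.

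We remove the moment assumption on the supercritical tree, and fill in the cases $\beta=\beta_c$ and $\alpha=2$ with infinite variance. We obtain process-level limits for both $\Delta$ and $|X|$, with a single formula for the Laplace exponent. This formula is then used to settle the conjecture. Proving that a log-periodic amplitude is non-constant is a known difficulty in branching processes; see \cite{cogi} for the Harris function.

\section{Statement of main theorems and proof outline}
We work under one of two hypotheses.

\begin{dfn}[SUB]
We have $0<\mu<1$ and $\Pb(\xi\geq2)>0$, and $\Eb[\xi^2\ind_{\{\xi\leq x\}}]$ varies regularly with index $2-\alpha$ for some $\alpha\in(1,2]$. We set $\kappa=\alpha-1$ and $\Theta(u)=1-\Eb[(1-u)^B]=1-f'(1-u)/\mu$.
\end{dfn}

This covers all stable domains of attraction of index $\alpha\in(1,2]$, including finite variance. The function $\Theta$ is increasing and concave. By Karamata's theorems \cite{bgt} it varies regularly at $0$ with index $\kappa$, and $\Theta(u)/u\to\Eb[B]\in(0,\infty]$.

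\begin{dfn}[SUP]
We have $p_0>0$ and $1<\mu\leq\infty$. We set $\kappa=1$ and $\Theta(u)=u$.
\end{dfn}

In both cases let $\theta=\kappa\min(\gamma,1)$ and
\[b(x)=\frac1{\Theta(\varrho(x))},\qquad\text{where}\quad \varrho(x)=\begin{cases}((1-\beta m)x)^{-1},&\beta<\beta_c,\\ x^{-1}\log_\beta x,&\beta=\beta_c,\\ x^{-\gamma},&\beta>\beta_c.\end{cases}\]
The function $b$ varies regularly with index $\theta$.

Let $H$ be the height of a trap and $c_h=\lim m^{-n}\Pb(H\geq n)$. Let $S=\sum_{k\geq0}\beta^{-k}\hat Z_k$, where $\hat Z_k$ is the number of vertices $k$ generations above the bottom of an infinitely deep trap (see Lemma \ref{rev}). With $g_t(y)=1-\exp(-ty/(1+y))$, define
\begin{equation}\label{Q}
Q(\lambda,t)=\begin{cases}\lambda t,&\beta\leq\beta_c,\\ \displaystyle c_h(1-m)\sum_{j\in\Zb}m^j\,\Eb[g_t(\lambda\beta^jS)],&\beta>\beta_c,\end{cases}
\qquad \Phi(\lambda)=\int_0^\infty Q(2r\lambda,t)^\kappa\,\Lambda(\d t).
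\end{equation}
In SUB, $\Lambda(\d t)=e^{-t}\d t$. In SUP, $\Lambda$ is the measure defined in (\ref{Lam}), which satisfies $0<\int t\,\Lambda(\d t)<\infty$.

Let $R$ be the subordinator with $\Eb[e^{-\lambda R_t}]=e^{-t\Phi(\lambda)}$, and let $R^{-1}$ be its inverse. We are interested in the convergence in distribution
\begin{equation}\label{fclt}
\left(\frac{\Delta_{\lfloor tb(x)\rfloor}}{x}\right)_{t\geq0}\to R\quad\text{in the $M_1$ topology},\qquad
\left(\frac{|X_{\lfloor tx\rfloor}|}{b(x)}\right)_{t\geq0}\to R^{-1}\quad\text{locally uniformly}.
\end{equation}
We use $M_1$ because the time lost in one trap can be shared between several increments of $\Delta$; see \cite[Section 1]{bo2}.

\begin{thm}[Subcritical tree]\label{subthm}
Assume SUB, and exclude the ballistic case in which $\beta<\beta_c$ and $\Eb[\xi^2]<\infty$. If $\beta\leq\beta_c$, then (\ref{fclt}) holds as $x\to\infty$, with $\Phi(\lambda)=\Gamma(\alpha)(2r\lambda)^{\alpha-1}$. If $\beta>\beta_c$, it holds along $x=\beta^k$. In both cases $\log|X_n|/\log n\to\theta$ almost surely.
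\end{thm}

\begin{thm}[Supercritical tree]\label{supthm}
Assume SUP. If $\beta=\beta_c$, then (\ref{fclt}) holds as $x\to\infty$; in particular $|X_n|\log(n)/n$ converges in probability to a positive constant. If $\beta>\beta_c$, then (\ref{fclt}) holds along $x=\beta^k$. In both cases $\log|X_n|/\log n\to\gamma$ almost surely.
\end{thm}

Both theorems remain true if $\Delta_n$ is replaced by $\inf\{i:|X_i|=n\}$, which is the definition used in \cite{bfgh}. The other geometric subsequences, and tightness, follow by rescaling (see (\ref{phase})).

\begin{dfn}
A bias $\beta>\beta_c$ is \emph{exceptional} if, for some constants $a_n>0$, $\Delta_n/a_n$ converges in distribution to a finite random variable which is not almost surely zero. We write $\Ec$ for the set of exceptional biases.
\end{dfn}

The conjecture of \cite{bfgh} says that $\Ec=\emptyset$. For $0<x<\pi$ and $0<s<2$ let
\begin{equation}\label{ex}
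F(x)=\frac1{2\sqrt{\sin x}}\int_0^x\sqrt{1+\frac1{\sin y}}\,\d y,\qquad h_\circ(s)=\frac2\pi F\Big(\frac{\pi s}2\Big).
\end{equation}

\begin{thm}[The conjecture is false]\label{exthm}
The function $h_\circ$ is a probability generating function with mean $2^{-1/2}$, and it has a unique fixed point $s_*\in(1,2)$. Let $f$ be either the subcritical law $h_\circ$ or the supercritical law $h_\circ(s_*\,\cdot)/s_*$. Both have exponential moments, and $\beta_c=\sqrt2$.

For $\beta=2$, the convergence (\ref{fclt}) holds as $x\to\infty$ without passing to a subsequence, and $R$ is $\frac12$-stable. In particular $\Delta_n/n^2$ converges in distribution. On the subcritical tree,
\[\Eb\big[e^{-\lambda\Delta_n/n^2}\big]\to\exp\big(-(\pi/2)^{3/2}\sqrt\lambda\big).\]
\end{thm}

\begin{thm}[Exceptions are rare]\label{rarethm}\hfill
\begin{enumerate}[(i)]
\item In SUP, $\Ec$ is finite.
\item In SUB, $\Ec$ is bounded and has no accumulation point in $(\beta_c,\infty)$. It is finite if $\xi$ has an exponential moment.
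\item In SUB, $\Ec$ is empty if $\xi$ has an exponential moment and $f'$ has no zero in $\{z\in\mathbb C:2p_0-1\leq|z|\leq1\}$.
\end{enumerate}
\end{thm}

Part (iii) applies to the Poisson, geometric and binomial laws and to every law on $\{0,k\}$. By Theorem \ref{exthm}, ``finite'' cannot be replaced by ``empty'' in (i) or (ii), and the condition on $f'$ cannot be dropped from (iii). In the example, $h_\circ'(-1)=0$.

We do not list all exceptional pairs $(f,\beta)$, although Section \ref{full} gives an exact criterion. In particular, we do not prove an analogue of (iii) for the supercritical tree.

The proofs are organised as follows. Section \ref{wgt} finds the tail of the total conductance of a trap. Section \ref{exc} shows, by two electrical estimates, that this conductance determines the time spent in the trap. Section \ref{conv} proves Theorems \ref{subthm} and \ref{supthm}. Section \ref{full} proves the criterion and Theorem \ref{exthm}. Theorem \ref{rarethm} is proved in Sections \ref{rare} and \ref{sup}. Its main ingredient is that the oscillation of $\Phi$ is a quasi-analytic function of $\beta$.

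Several ideas come from earlier work. The regeneration structure, and the view of a trap from its deepest point, are those of \cite{bfgh}, whose variable $S_\infty$ corresponds to $2S$. The use of total conductance follows \cite{baha}, and conditioning Laplace transforms on local times follows \cite{bo2}. Regeneration blocks were used to study regularity in $\beta$ in \cite{boto}.

\section{Weight of a trap}\label{wgt}
Let $T$ be a trap, with generation sizes $Z_n$ and height $H$. Define its \emph{weight} $W=\sum_n\beta^nZ_n$, and put $\phi(\lambda)=\Eb[e^{-\lambda W}]$ and $\omega=1-\phi$. Decomposing at the root gives
\begin{equation}\label{fe}
\phi(\lambda)=e^{-\lambda}h(\phi(\beta\lambda)).
\end{equation}

Under either hypothesis, $1-h(1-u)=mu+O(u^{1+\epsilon})$ for some $\epsilon>0$, so the trap law satisfies the $L\log L$ condition. We use two classical facts \cite[Chapter I]{atne}: $\Pb(H\geq n)\sim c_hm^n$ with $c_h>0$, and the law of $Z_n$ given $Z_n>0$ converges. The first gives $\Pb(H=n)\sim c_h(1-m)m^n$, and $cm^n\leq\Pb(H=n)\leq m^n$ for all $n$.

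The limit in the next lemma is the reversed process of \cite{es}. What we need is the tail bound.

\begin{lem}\label{rev}
Given $H=n$, the sequence $(Z_{n-k})_{k\geq0}$ converges in finite-dimensional distributions, as $n\to\infty$, to a sequence $(\hat Z_k)_{k\geq0}$ of positive integers. For $a_0=1/m$, all $k\leq n$ and all $y\geq0$,
\begin{equation}\label{tail}
\Pb(Z_{n-k}\geq y\,|\,H=n)\leq C\exp(-cy/a_0^k),
\end{equation}
and the same bound holds for $\hat Z_k$. If $h$ has radius of convergence greater than $1$, we may take $a_0=1$.
\end{lem}
\begin{proof}
Suppose $Z_{n-k}=j$. For $H=n$ to hold, one of the $j$ subtrees must have height $k$ and the others height at most $k$. This has probability at most $j\Pb(H=k)\Pb(H\leq k)^{j-1}\leq Cjm^ke^{-cm^kj}$. Hence
\[\Pb(Z_{n-k}\geq y\,|\,H=n)\leq Cm^{k-n}\,\Eb\big[Z_{n-k}e^{-cm^kZ_{n-k}}\ind_{\{Z_{n-k}\geq y\}}\big].\]
Since $\Eb[Z_{n-k}]=m^{n-k}$, this proves (\ref{tail}) with $a_0=1/m$.

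If the radius exceeds $1$, choose $s>1$ with $h'(s)<1$. The iterates $h_i(s)$ tend to $1$ geometrically, so $\Eb[Z_ns^{Z_n-1}]=\prod_{i<n}h'(h_i(s))\leq Cm^n$. This gives (\ref{tail}) with $a_0=1$.

Finally, $\Pb(Z_{n-k}=j)/\Pb(H=n)$ converges for fixed $j\geq1$ and $k$, by the two facts above. The Markov property gives convergence of the finite-dimensional probabilities, and (\ref{tail}) gives tightness.
\end{proof}

The law of $(\hat Z_k)$ does not depend on $\beta$. For $\beta>a_0$, the variable $S=S(\beta)=\sum_k\beta^{-k}\hat Z_k$ is at least $1$, decreases in $\beta$, and has finite moments of all orders.

\begin{lem}\label{wtail}
If $\beta\leq\beta_c$, then $\omega(1/x)\sim\varrho(x)$ as $x\to\infty$. If $\beta>\beta_c$ and $g$ is continuous with $|g(y)|\leq C\min(y,1)$, then
\[\lim_{k\to\infty}m^{-k}\Eb[g(\beta^{-k}W)]=c_h(1-m)\sum_{j\in\Zb}m^j\Eb[g(\beta^jS)].\]
\end{lem}
\begin{proof}
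For $\beta<\beta_c$, use $\Eb[W]=1/(1-\beta m)$.

For $\beta=\beta_c$ and $p<1$ we have $\Eb[W^p]\leq\sum_n(\beta^pm)^n<\infty$, so $\omega(\lambda)=O(\lambda^p)$. Then (\ref{fe}) gives $\omega(\lambda)=\lambda+m\omega(\beta\lambda)+o(\lambda)$. Thus $\omega(\lambda)/\lambda$ increases by $1+o(1)$ each time $\lambda$ is divided by $\beta$, and so $\omega(\lambda)\sim\lambda\log_\beta(1/\lambda)$.

For $\beta>\beta_c$, let $S_n$ have the law of $\beta^{-n}W$ given $H=n$. By (\ref{tail}), $\Eb[Z_{n-k}|H=n]\leq Cm^{-k}$. Since $\beta m>1$, it follows that $\sup_n\Eb[S_n]<\infty$ and $S_n\to S$ in distribution. Now
\[m^{-k}\Eb[g(\beta^{-k}W)]=\sum_{j\geq-k}m^{-k}\Pb(H=k+j)\,\Eb[g(\beta^jS_{k+j})].\]
The terms are bounded by $Cm^j\min(1,\beta^j)$, which is summable, so dominated convergence applies.
\end{proof}

Let $G_t$ be the sum of a Poisson$(t)$ number of independent standard exponential variables, so that $g_t(y)=\Eb[1-e^{-yG_t}]$ and $\Eb[G_t]=t$. For $\beta>\beta_c$ we obtain
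\begin{equation}\label{psi}
\psi(\lambda):=\lim_{k\to\infty}m^{-k}\omega(\lambda\beta^{-k})=c_h(1-m)\sum_{j\in\Zb}m^j\Eb[1-e^{-\lambda\beta^jS}],\qquad Q(\lambda,t)=\Eb[\psi(\lambda G_t)].
\end{equation}
The function $Q$ is continuous and increasing in both variables.

\section{Excursion times in traps}\label{exc}
Attach the root of $T$ to a parent $o$. Let $\tau$ be the duration of an excursion from $o$ into $T$, and let $D_\lambda(T)=1-E^T[e^{-\lambda\tau}]$, where $E^T$ is the expectation with $T$ fixed. Write $W_v$ for the weight of the subtree rooted at $v$.

\begin{lem}\label{net}
Let $\lambda'=e^\lambda-1$, $K=2\lambda'W$, $K_v=2\lambda'\beta^{|v|}W_v$ and $r_n=\sum_{i=0}^n\beta^{-i}$. For every $n\geq0$,
\[\frac K{1+rK}\leq e^\lambda D_\lambda(T)\leq\min\Bigg\{K,\ 2\lambda'\sum_{i\leq n}\beta^iZ_i+\sum_{|v|=n}\frac{K_v}{1+r_nK_v}\Bigg\}.\]
\end{lem}
\begin{proof}
Give the edge from $v\in T$ to its parent the conductance $\beta^{|v|}$. Let $\pi(v)$ be the total conductance at $v\in T\cup\{o\}$, so that $\pi(o)=1$ and $\sum_v\pi(v)=2W$. Join each $v\in T\cup\{o\}$ to a new vertex $\partial$ with conductance $\lambda'\pi(v)$. The network walk jumps to $\partial$ with probability $1-e^{-\lambda}$ at each step. Therefore $e^\lambda D_\lambda(T)$ is the effective conductance between $o$ and $\partial$. We apply the principles of Thomson and Dirichlet \cite[Chapter 2]{lype}.

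Consider the unit flow from $o$ which sends $\lambda'\pi(v)/K$ from $v$ to $\partial$. Its energy on the edges to $\partial$ is $1/K$. The flows into generation $i$ are non-negative and sum to at most $1$, so they have energy at most $\beta^{-i}$. The effective resistance is therefore at most $1/K+r$.

The potential $\ind_{\{\partial\}}$ gives the upper bound $K$. For the other bound, let $|v|=n$ and $z_v=r_nK_v/(1+r_nK_v)$. Let $\varphi_v$ increase from $0$ to $z_v$ along the path from $o$ to $v$, in proportion to resistance, and be constant across all other edges of the tree. Take the potential $\max_v\varphi_v$ (or $0$ if $Z_n=0$), with value $1$ at $\partial$.

The edges of the tree contribute energy at most $\sum_vz_v^2/r_n$. The edges to $\partial$ from the subtree of $v$ contribute at most $K_v(1-z_v)^2$. The remaining edges to $\partial$ contribute at most $2\lambda'\sum_{i\leq n}\beta^iZ_i$. Finally, $z_v^2/r_n+K_v(1-z_v)^2=K_v/(1+r_nK_v)$.
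\end{proof}

If the walk makes a Poisson$(rt)$ number of excursions into a random trap, then their total duration has Laplace transform $1-J(\lambda,t)$, where
\[J(\lambda,t)=\Eb\big[1-\exp(-rtD_\lambda(T))\big].\]
Until the end of Section \ref{conv}, limits in $x$ are taken along $x=\beta^k$ if $\beta>\beta_c$.

\begin{prp}\label{Jlim}
For $\lambda,t>0$ we have $J(\lambda/x,t)/\varrho(x)\to Q(2r\lambda,t)$. Moreover, $J(\lambda/x,t)\leq C_\lambda t\varrho(x)$ for all $t$ once $x$ is large.
\end{prp}
\begin{proof}
Put $\lambda'=e^{\lambda/x}-1\sim\lambda/x$. Since $D_{\lambda/x}\leq\min(1,K)\leq2(1-e^{-K})$, we have $J(\lambda/x,t)\leq2rt\,\omega(2\lambda')$. The uniform bound follows from Lemma \ref{wtail} and the concavity of $\omega$.

Fix $t'<t$. For large $x$, the lower bound of Lemma \ref{net} gives
\[J(\lambda/x,t)\geq\Eb[g_{t'}(2r\lambda W/x)]=\Eb[\omega(2r\lambda G_{t'}/x)].\]
By Lemma \ref{wtail} and Fatou's lemma, $\liminf J(\lambda/x,t)/\varrho(x)\geq Q(2r\lambda,t')$. Now let $t'\uparrow t$.

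If $\beta\leq\beta_c$, the matching upper bound is $J(\lambda/x,t)\leq\omega(2rt\lambda')\sim2r\lambda t\varrho(x)$. If $\beta>\beta_c$, we use the second upper bound of Lemma \ref{net}, the subadditivity of $1-e^{-y}$ and the branching property. These give
\[J(\lambda/x,t)\leq C_nt\lambda'+m^n\,\Eb\big[g_{tr/r_n}(2r_n\lambda'\beta^nW)\big].\]
Take $x=\beta^k$ and divide by $\varrho(x)=m^k$. The first term tends to $0$ because $\beta m>1$. By Lemma \ref{wtail}, the second tends to $Q(2r_n\lambda,tr/r_n)$. Now let $n\to\infty$.
\end{proof}

\section{Convergence along subsequences}\label{conv}
Let $Y$ be the walk obtained by retaining only the steps of $X$ along backbone edges. We construct it as in \cite[Section 2]{bfgh}. Take independent signs which equal $-1$ with probability $1/(1+\beta)$, and let $\tilde Y$ be the sequence of their partial sums.
\begin{itemize}
\item On the sign $+1$, and always at the root, $Y$ moves to a uniform backbone child.
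\item On the sign $-1$, it moves from $v$ to the parent with probability $(1+\beta)/(1+\beta d_v)$, and otherwise to a uniform backbone child.
\end{itemize}
Each increment of $|Y|$ is at least the corresponding increment of $\tilde Y$.

To recover $X$, give each visit of $Y$ to $v$ an exponential holding time of rate $d_v+1/\beta$ (rate $d_v$ at the root). During this time, start excursions into each trap at $v$ according to independent Poisson processes of rate $1$. These clocks only determine the order of the moves. Write $rt_v$ for the total holding time at $v$.

Call $n\geq1$ a regeneration time if $\tilde Y_i<\tilde Y_n\leq\tilde Y_j$ whenever $i<n\leq j$. At such a time, $Y$ enters a new subtree and never leaves it. The blocks between consecutive regeneration times, together with their traps and holding times, are therefore i.i.d. For a typical block, let
\begin{itemize}
\item $N$ be the number of steps of $Y$, and $L\in[1,N]$ the number of levels gained;
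\item $V$ be the set of backbone vertices from which these steps are taken;
\item $\chi$ be the number of steps of $X$.
\end{itemize}
The variable $N$ depends only on the signs and has an exponential moment \cite[Section 2]{bfgh}.

Given the signs, the pairs $(d_v,B_v)$ at successively discovered vertices are i.i.d. In SUP,
\[\Eb[B/d]\leq\frac2{1-q}\,\Eb\Big[\frac{\xi}{1+\mathrm{Bin}(\xi,1-q)}\Big]\leq\frac2{(1-q)^2},\]
and this bound is what replaces a moment assumption. It gives
\begin{equation}\label{Bd}
\Eb\Big[\sum_{v\in V}B_v/d_v\,\Big|\,N\Big]\leq CN,\qquad\text{and hence}\qquad\Eb\Big[\sum_{v\in V}B_vt_v\Big]\leq C\Eb[N^2]<\infty.
\end{equation}
Define
\begin{equation}\label{Lam}
\Lambda(\cdot)=\frac1{\Eb[L]}\Eb\Big[\sum_{v\in V}B_v\ind_{\{t_v\in\cdot\}}\Big]\quad\text{in SUP},\qquad
\Lambda(\cdot)=\frac1{\Eb[L]}\Eb\Big[\sum_{v\in V}\ind_{\{t_v\in\cdot\}}\Big]\quad\text{in SUB}.
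\end{equation}
In SUB, the walk jumps forward from a backbone vertex at rate $1$, and after such a jump it never returns with probability $1/r$. Each $t_v$ is thus standard exponential. The law of large numbers over blocks gives $\Lambda(\d t)=e^{-t}\d t$, as stated earlier.

\begin{prp}\label{block}
Under the assumptions of Theorem \ref{subthm} or \ref{supthm}, $b(x)\Eb[1-e^{-\lambda\chi/x}]\to\Eb[L]\Phi(\lambda)$.
\end{prp}
\begin{proof}
In every case considered, $b(x)\to\infty$ and $b(x)=o(x)$. Given the backbone walk, the holding times and the numbers of buds, the times spent in different traps are independent. Writing $J_v=J(\lambda/x,t_v)$, we get
\[\Eb[e^{-\lambda\chi/x}]=\Eb\Big[e^{-\lambda N/x}\prod_{v\in V}(1-J_v)^{B_v}\Big].\]

Consider SUP. By Proposition \ref{Jlim}, $b(x)$ times one minus the integrand converges to $\sum_vB_vQ(2r\lambda,t_v)$. It is bounded by $C(N+\sum_vB_vt_v)$, which is integrable by (\ref{Bd}).

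In SUB the $B_v$ are independent of $Y$ and of the holding times, so each factor may be replaced by $1-\Theta(J_v)$. Regular variation gives $b(x)\Theta(J_v)\to Q(2r\lambda,t_v)^\kappa$, and concavity gives $b(x)\Theta(J_v)\leq1+Ct_v$. Since $\Eb[\sum_v(1+t_v)]\leq2\Eb[N]$, dominated convergence applies again.
\end{proof}

\begin{proof}[Proof of Theorems \ref{subthm} and \ref{supthm}]
By (\ref{Q}), $\Phi$ is positive and increasing, and $\Phi(\beta\lambda)=\beta^\theta\Phi(\lambda)$. Hence $\Phi(0+)=0$ and $\Phi(\infty)=\infty$. Let $\Sigma_k$ be the time at which $X$ starts its $k$th block. The first of these times is finite, and the increments are independent copies of $\chi$. By Proposition \ref{block}, $\Phi$ is the Laplace exponent of a strictly increasing subordinator $R$, and
\[x^{-1}\Sigma_{\lceil tb(x)/\Eb[L]\rceil}\to R_t\]
in finite-dimensional distributions.

During a block, $|X|$ differs from its initial value by at most $L+1$ plus the greatest height of a trap entered. This quantity has finite mean. In SUP, this is because the number of traps entered has finite mean by (\ref{Bd}), and whether a trap is entered is independent of its shape. In SUB, it is because some trap at $v$ has height at least $n$ with probability at most $\Theta(m^n)$, which is summable. Therefore, almost surely,
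\begin{equation}\label{lev}
\max_{\Sigma_k\leq i\leq\Sigma_{k+1}}\big||X_i|-k\Eb[L]\big|=o(k).
\end{equation}

Fix $\epsilon>0$. For large $n$, both $\Delta_n$ and $\inf\{i:|X_i|=n\}$ lie between the values of $\Sigma$ at $\lceil(1\pm\epsilon)n/\Eb[L]\rceil$. As $R$ has no fixed discontinuities, the rescaled hitting times converge to $R$ in finite-dimensional distributions. For non-decreasing processes this implies convergence in $M_1$. Since $R$ is strictly increasing and unbounded, it also implies locally uniform convergence of the inverses \cite[Chapters 12 and 13]{wh}. Applying this to $\Sigma$ and using (\ref{lev}) gives the convergence of $|X|$.

Lastly, Proposition \ref{block} and monotonicity give $1-\Eb[e^{-\lambda\chi}]=\lambda^{\theta+o(1)}$ as $\lambda\to0$. For $p<\theta$ we have $\Eb[\chi^p]<\infty$, so $\Sigma_k=o(k^{1/p})$ almost surely by the Marcinkiewicz-Zygmund law. For $p>\theta$, Markov's inequality with $\lambda=k^{-1/p}$ gives $\Pb(\Sigma_k\leq k^{1/p})\leq\exp(1-k^{1-\theta/p+o(1)})$, which is summable. So $\log\Sigma_k/\log k\to1/\theta$ almost surely, and (\ref{lev}) completes the proof.
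\end{proof}

\section{Convergence of the full sequence}\label{full}
From now on $\beta>\beta_c$, unless stated otherwise. If $x=u_k\beta^k$ with $u_k\to u>0$, then $b(x)\sim u^\theta b(\beta^k)$. The two processes in (\ref{fclt}) then converge to
\begin{equation}\label{phase}
(u^{-1}R_{u^\theta t})_{t\geq0}\qquad\text{and}\qquad(u^{-\theta}R^{-1}_{ut})_{t\geq0}.
\end{equation}

\begin{prp}\label{crit}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\lambda^{-\theta}\Phi(\lambda)$ is constant;
\item $\beta\in\Ec$;
\item $|X_n|/b(n)$ converges in distribution.
\end{enumerate}
When they hold, (\ref{fclt}) holds as $x\to\infty$ without restriction.
\end{prp}
\begin{proof}
Under (a), the laws in (\ref{phase}) do not depend on $u$. This gives the last statement, and with it (b) and (c).

Assume (b). Along $n=\lfloor tb(\beta^k)\rfloor$ we have $\Delta_n/\beta^k\to R_t$. By convergence of types, each $R_t$ has the law of a positive multiple of the limit of $\Delta_n/a_n$. Hence $t\Phi(\lambda)=\Phi(c(t)\lambda)$ for some function $c$. Since $\Phi$ is an increasing bijection of $(0,\infty)$, $c$ is increasing and multiplicative, and so is a power. This gives (a).

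Assume (c). By (\ref{phase}), the law of $u^{-\theta}R^{-1}_u$ does not depend on $u$, so $\Eb[R_u^{-1}]$ is a multiple of $u^\theta$. The Laplace-Stieltjes transform of $u\mapsto\Eb[R^{-1}_u]$ is $1/\Phi$, which gives (a).
\end{proof}

When $\kappa=1$ the Fourier coefficients of the oscillation factorise. Put $s_k=\gamma+2\pi ik/\log\beta$, with the convention $0^{s_k}=0$.

\begin{prp}\label{four}
Suppose $\kappa=1$. Then $\beta\in\Ec$ if and only if
\begin{equation}\label{coef}
\Eb[S^{s_k}]\int\Eb[G_t^{s_k}]\,\Lambda(\d t)=0\qquad\text{for every }k\neq0.
\end{equation}
In SUB with $\alpha=2$, this is equivalent to $\lambda^{-\gamma}\psi(\lambda)$ being constant.
\end{prp}
\begin{proof}
Let $s=s_k$, so that $m\beta^s=1$. For $y\geq0$,
\[\int_1^\beta\sum_{j\in\Zb}m^j(1-e^{-\lambda\beta^jy})\frac{\d\lambda}{\lambda^{1+s}}=\int_0^\infty(1-e^{-\lambda y})\frac{\d\lambda}{\lambda^{1+s}}=\frac{\Gamma(1-s)}s\,y^s.\]
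Apply this with $y=S$ and with $y=2rSG_t$, and use (\ref{psi}). Fubini's theorem applies because $\Eb[G_t^\gamma]\leq2t$. Up to non-zero factors, the $k$th Fourier coefficients of the continuous log-periodic functions $\lambda^{-\gamma}\psi(\lambda)$ and $\lambda^{-\gamma}\Phi(\lambda)$ are $\Eb[S^{s_k}]$ and the left side of (\ref{coef}) respectively.

When $t$ is standard exponential, $G_t$ has Laplace transform $(1+y)/(1+2y)$. It is therefore $0$ with probability $1/2$, and is otherwise exponential with mean $2$. So in SUB the integral in (\ref{coef}) equals $2^{s_k-1}\Gamma(1+s_k)\neq0$.
\end{proof}

We now turn to the example. It was found by prescribing $\phi$ and solving (\ref{fe}) for $h$. The point to check is that the solution has non-negative coefficients.

\begin{lem}\label{pos}
The function $F$ of (\ref{ex}) is given on $(0,\pi)$ by a power series with non-negative coefficients.
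\end{lem}
\begin{proof}
For $|x|<\pi$ define
\[A_0(x)=\sqrt{\frac x{\sin x}},\qquad A_1(x)=\sqrt{\frac{\tan(x/2)}{x/2}},\qquad A_2(x)=\sqrt{\frac x2\cot\frac x2}.\]
These functions are holomorphic in that disc. The product formulae for sine and cosine show that $\log A_0$, $\log A_1$ and $1-A_2^2$ have non-negative Taylor coefficients. Hence so do $A_0$ and $A_1$, and $A_2(x)=1-\sum_{n\geq1}c_nx^{2n}$ with $c_n\geq0$.

For $0<y<\pi$,
\[\sqrt{1+\frac1{\sin y}}=\frac{\sqrt{\tan(y/2)}+\sqrt{\cot(y/2)}}{\sqrt2}=\frac{\sqrt y}2A_1(y)+\frac{A_2(y)}{\sqrt y}.\]
Integrating term by term gives
\[F(x)=\frac{xA_0(x)}4\int_0^1\sqrt v\,A_1(xv)\,\d v+A_0(x)\Big(1-\sum_{n\geq1}\frac{c_nx^{2n}}{4n+1}\Big).\]
The first term has non-negative coefficients. Since $A_0(x)A_2(x)=A_0(x/2)^2$, the second term equals
\[A_0(x/2)^2+A_0(x)\sum_{n\geq1}\frac{4n}{4n+1}c_nx^{2n},\]
which also has non-negative coefficients.
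\end{proof}

\begin{proof}[Proof of Theorem \ref{exthm}]
Differentiating $\arcsin\sqrt{\sin x}$ shows that
\begin{equation}\label{asin}
F(x)=\frac{\arcsin\sqrt{\sin x}}{\sqrt{\sin x}}\qquad\text{for }0<x\leq\pi/2.
\end{equation}
Hence $h_\circ(1)=1$, and by Lemma \ref{pos} $h_\circ$ is a probability generating function with $h_\circ(0)=2/\pi$. From (\ref{ex}) we find $h_\circ'(1)=2^{-1/2}$, $h_\circ''(1)=\pi^2/8$, and $h_\circ(s)\to\infty$ as $s\uparrow2$. By strict convexity there is exactly one fixed point $s_*\in(1,2)$, and $h_\circ'(s_*)>1$.

The generating function $h_\circ(s_*\,\cdot)/s_*$ is therefore supercritical. It has radius of convergence $2/s_*>1$ and extinction probability $1/s_*$. For both choices of $f$, the traps have generating function $h_\circ$.

Take $\beta=2$, so that $\gamma=1/2$. By (\ref{asin}),
\[h_\circ\Big(\frac2\pi\arcsin e^{-2\lambda}\Big)=e^\lambda\,\frac2\pi\arcsin e^{-\lambda}.\]
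Thus $\frac2\pi\arcsin e^{-\lambda}$ solves (\ref{fe}). The function $h_\circ$ is a strict contraction of $[0,1]$, so (\ref{fe}) has only one solution with values in $[0,1]$. We conclude that
\[\Eb[e^{-\lambda W}]=\frac2\pi\arcsin e^{-\lambda},\qquad\text{and hence}\qquad\psi(\lambda)=\frac{2\sqrt2}\pi\sqrt\lambda.\]
By (\ref{psi}), $\Phi$ is a multiple of $\sqrt\lambda$ for both trees, and Proposition \ref{crit} applies.

On the subcritical tree, let $\mathbf e$ be standard exponential. Then $\Phi(\lambda)=\frac12\Eb[\psi(8\lambda\mathbf e)]=2\sqrt{\lambda/\pi}$. Also $b(x)\sim\sqrt x/\Eb[B]$, where $\Eb[B]=h_\circ''(1)/m=\pi^2\sqrt2/8$. The limit of $\Delta_n/n^2$ therefore has Laplace exponent $\Eb[B]\Phi(\lambda)=(\pi/2)^{3/2}\sqrt\lambda$.
\end{proof}

\section{Exceptional biases on the subcritical tree}\label{rare}
\subsection{Quasi-analyticity in the bias}
For complex $\beta$ the terms of $S(\beta)$ may cancel, so $S(\beta)^s$ does not continue directly off the real axis. By (\ref{tail}), however, cancellation within distance $1/n$ of the axis has doubly exponentially small probability. This is just enough to control zeros.

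For a compact interval $I$ and $\epsilon>0$, let $U_n$ be the set of complex numbers at distance less than $\epsilon/n$ from $I$.

\begin{lem}\label{qa}
Let $\zeta$ be a complex function on an open interval $I_0$. Suppose that for each compact interval $I\subset I_0$ there exist $\epsilon,\delta,C>0$ and, for all large $n$, holomorphic functions $\zeta_n$ on $U_n$ such that
\[|\zeta_n|\leq e^{Cn}\ \text{ on }U_n,\qquad|\zeta-\zeta_n|\leq\exp(-e^{\delta n})\ \text{ on }I.\]
Then either $\zeta\equiv0$, or the zeros of $\zeta$ have no accumulation point in $I_0$.
\end{lem}
\begin{proof}
Let $x$ range over a compact interval in the interior of $I$. For large $n$, the function $\zeta_{n+1}-\zeta_n$ is bounded by $2e^{C(n+1)}$ on the disc with centre $x$ and radius $\epsilon/(n+1)$. On the real diameter it is bounded by $2\exp(-e^{\delta n})$.

Apply the two-constants theorem \cite[Section 4.3]{ra} in each half-disc. On the concentric disc of half the radius, the harmonic measure of the diameter is at least an absolute constant. So $|\zeta_{n+1}-\zeta_n|\leq\exp(-e^{\delta n/2})$ there, for large $n$. By Cauchy's estimates, $\zeta$ is smooth and, for $p\geq1$,
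\[|\zeta^{(p)}(x)|\leq C^pp!\Big(1+\sum_{n\geq1}n^p\exp(-e^{\delta n/2})\Big)\leq\big(C'p\log(p+2)\big)^p.\]
The last step holds because $e^{\delta n/2}\geq(p+1)n$ once $n\geq C''\log(p+2)$.

Since $\sum_p1/(p\log(p+2))=\infty$, the Denjoy-Carleman theorem \cite[Theorem 1.3.8]{ho} applies. It states that a function obeying these bounds on an interval vanishes identically if all its derivatives vanish at one point. All derivatives vanish at an accumulation point of zeros, which proves the lemma.
\end{proof}

\begin{lem}\label{cont}
Let $a_0$ be as in Lemma \ref{rev}, let $a_0<a<\min I$, and let $0<\epsilon<1/10$. Put
\[E_n=\{\hat Z_k\leq a^{\max(k,n)}\text{ for all }k\}.\]
There exists $\delta>0$ such that, for large $n$, $\Pb(E_n^c)\leq\exp(-e^{\delta n})$. Moreover, on $E_n$ the function $S(\beta)$ is holomorphic in $U_n$, with
\[1/2\leq|S(\beta)|\leq Ca^n,\qquad|\arg S(\beta)|\leq2\epsilon.\]
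\end{lem}
\begin{proof}
By (\ref{tail}), $\Pb(E_n^c)\leq C\sum_k\exp(-c(a/a_0)^{\max(k,n)})$, which gives the first claim.

Fix $a'\in(a,\min I)$. For large $n$ and $\beta\in U_n$, we have $|\beta|\geq a'$ and $|\arg\beta|\leq\epsilon/n$. The terms of $S(\beta)$ with $k\leq n$ lie in the sector $|\arg z|\leq\epsilon$. Their sum has real part at least $1$ and modulus at most $Ca^n$. The remaining terms contribute $O((a/a')^n)$.
\end{proof}

\begin{prp}\label{Szero}
The function $\zeta(\beta)=\Eb[S(\beta)^{s_1}]$ has finitely many zeros in $[\beta_0,\infty)$ for every $\beta_0>a_0$.
\end{prp}
\begin{proof}
The exponent $s_1=(\log\beta_c+2\pi i)/\log\beta$ is holomorphic and bounded near any compact $I\subset(a_0,\infty)$. By Lemma \ref{cont} and the Cauchy-Schwarz inequality, the functions $\zeta_n=\Eb[S^{s_1}\ind_{E_n}]$ satisfy the hypotheses of Lemma \ref{qa}.

As $\beta\to\infty$ we have $s_1\to0$ and $1\leq S(\beta)\leq S(\beta_0)$, so $\zeta(\beta)\to1$. The zeros are thus bounded and have no accumulation point in $(a_0,\infty)$.
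\end{proof}

\begin{proof}[Proof of Theorem \ref{rarethm}(ii)]
If $\xi$ has an exponential moment, then $\kappa=1$ and $a_0=1<\beta_c$. So $\Ec$ is finite by Propositions \ref{four} and \ref{Szero}.

In general take $a_0=\beta_c$. For $u\in\{1/3,2/3\}$ define
\[\zeta^u(\beta)=\int_0^\infty Q(\beta^u,t)^\kappa e^{-t}\,\d t=\Phi\Big(\frac{\beta^u}{2r}\Big),\qquad\zeta=\zeta^{2/3}-m^{-\kappa/3}\zeta^{1/3}.\]
By Proposition \ref{crit}, $\zeta$ vanishes on $\Ec$.

As $\beta\to\infty$, $g_t(\beta^{j+u}S)$ tends to $1-e^{-t}$ for $j\geq0$ and to $0$ for $j<0$. Using $g_t(y)\leq t\min(y,1)$ for domination, we get $Q(\beta^u,t)\to c_h(1-e^{-t})$ for both values of $u$. Hence $\zeta$ has a strictly negative limit, and $\Ec$ is bounded. It remains to check the hypotheses of Lemma \ref{qa} for $\zeta^u$ on $(\beta_c,\infty)$.

Take $I$, $a$ and $E_n$ as in Lemma \ref{cont}. Since $ma>1$, we can choose $M\geq3$ with $(ma)^M>a^2$. Then choose $\epsilon$ with $(M+3)\epsilon<\pi/2$. With $y_j=\beta^{j+u}S(\beta)$, put
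\[Q_n(\beta,t)=c_h(1-m)\sum_{j\in\Zb}m^j\,\Eb[g_t(y_j)\ind_{E_n}],\qquad\zeta^u_n(\beta)=\int_0^{a^n}Q_n(\beta,t)^\kappa e^{-t}\,\d t.\]
For $\beta\in I$ we have $Q(\beta^u,t)\leq Ct$ and $0\leq Q(\beta^u,t)-Q_n(\beta,t)\leq Ct\,\Eb[S\ind_{E_n^c}]$. So $|\zeta^u-\zeta_n^u|\leq\exp(-e^{\delta'n})$ on $I$ for some $\delta'>0$.

Now let $n$ be large, $\beta\in U_n$ and $0<t\leq a^n$, and work on $E_n$. Fix $j_0$ with $a^{j_0}\geq8$. We split the sum into three ranges.
\begin{itemize}
\item If $j\geq j_0$, then $|y_j|\geq4$, so $y_j/(1+y_j)$ is within $1/3$ of $1$. Hence $\re g_t(y_j)\geq1-e^{-2t/3}$ and $|g_t(y_j)|\leq2$.
\item If $-Mn\leq j<j_0$, then $|\arg y_j|<\pi/2$, so $\re(y_j/(1+y_j))\geq0$. Hence $\re g_t(y_j)\geq0$ and $|g_t(y_j)|\leq2$.
\item If $j<-Mn$, then $|y_j|\leq Ca^{n+j}$, so $|y_j|$ and $t|y_j|$ are both at most $1/2$. Hence $|g_t(y_j)|\leq Ct|y_j|$. These terms contribute at most $C\min(t,1)\,a^{2n}(ma)^{-Mn}=o(1)\min(t,1)$ in total.
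\end{itemize}
It follows that $Q_n(\cdot,t)$ is holomorphic on $U_n$, with $\re Q_n\geq c\min(t,1)>0$ and $|Q_n|\leq Cm^{-Mn}$. So $\zeta_n^u$ is holomorphic and bounded by $e^{Cn}$ on $U_n$, as required.
\end{proof}

\subsection{Generating functions without critical points}
\begin{proof}[Proof of Theorem \ref{rarethm}(iii)]
Suppose $\beta\in\Ec$, so that $\psi(\lambda)=c\lambda^\gamma$ by Proposition \ref{four}. Let $u(t)=\Eb[e^{itW}]$. By (\ref{fe}),
\begin{equation}\label{ufe}
e^{-it}u(t)=h(u(\beta t)).
\end{equation}
In particular $2p_0-1\leq|u|\leq1$, so $|h'(u(t))|\geq c_0$ for all $t$ and some $c_0>0$. We show that $u$ has a cusp at $0$, and also that it is Lipschitz.

\emph{Step 1: $u$ is real-analytic on $(0,\infty)$, and $|1-u(t)|\sim ct^\gamma$ as $t\downarrow0$.} Define $\Psi_0(\lambda,z)=z$ and $\Psi_{k+1}=\exp(-\lambda\beta^{-k-1})h(\Psi_k)$. Then $\Psi_k(\lambda,\phi(\lambda))=\phi(\lambda\beta^{-k})$.

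Fix $m'\in(m,\sqrt m)$, and recall that $1/\beta<m$ and that $h$ is holomorphic near $1$. For $(\lambda,z)$ in a small complex neighbourhood of $(0,1)$, induction gives
\[|1-\Psi_{k+1}|\leq m'|1-\Psi_k|+C|\lambda|\beta^{-k},\qquad|1-\Psi_k|\leq C(|\lambda|+|1-z|)(m')^k.\]
Therefore $|(1-\Psi_{k+1})-m(1-\Psi_k)|\leq C((m')^{2k}+\beta^{-k})$. This is summable against $m^{-k}$, so $m^{-k}(1-\Psi_k)$ converges uniformly to a holomorphic function $\Psi$. It satisfies $\Psi(0,1)=0$ and $\partial_z\Psi(0,1)=-1$.

By (\ref{psi}), $\Psi(\lambda,\phi(\lambda))=c\lambda^\gamma$ for small $\lambda>0$. By analytic continuation and continuity, this holds for all small $\lambda$ with $\re\lambda\geq0$. Take $\lambda=-it$. The implicit function theorem shows that $u$ is real-analytic on some interval $(0,t_0)$, and that $|1-u(t)|\sim ct^\gamma$. Since $h$ is locally invertible at each value of $u$, equation (\ref{ufe}) carries analyticity from $t$ to $\beta t$, and hence to all of $(0,\infty)$.

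\emph{Step 2: $u'$ is bounded on $[1,\infty)$.} Fix $p\geq2$ with $c_0\beta^p\geq2$. For $A\geq2\beta$ let $M_j=\sup_{[1,A]}|u^{(j)}|$. Let $w(\delta)$ be the modulus of continuity of $u$ on $\mathbb R$, which tends to $0$ with $\delta$. Taylor's formula on intervals of length $\delta\leq1$ gives
\begin{equation}\label{interp}
M_j\leq C_p\big(\delta^{-j}w(\delta)+\delta^{p-j}M_p\big),\qquad1\leq j<p.
\end{equation}
Suppose that $M_p\to\infty$ as $A\to\infty$. Taking $\delta=\eta M_p^{-1/p}$, with $\eta$ fixed but arbitrarily small, shows that $M_j=o(M_p^{j/p})$ for $1\leq j<p$.

Differentiate (\ref{ufe}) $p$ times at $t\in[1,A/\beta]$. The result is
\[\beta^ph'(u(\beta t))\,u^{(p)}(\beta t)=e^{-it}u^{(p)}(t)+\text{remainder}.\]
The remainder is bounded by a constant times a finite sum of terms of two kinds: $M_j$ with $j<p$, and $M_{j_1}\cdots M_{j_l}$ with $l\geq2$, $j_i\geq1$ and $j_1+\dots+j_l=p$. Each of these is $o(M_p)$. Hence
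\[M_p\leq\sup_{[1,\beta]}|u^{(p)}|+\tfrac12M_p+o(M_p),\]
which is impossible. So $M_p$ is bounded, and by (\ref{interp}) so is $M_1$.

\emph{Step 3: contradiction.} The variable $W$ takes countably many values. By Dirichlet's simultaneous approximation theorem, there are $t_n\to\infty$ with $e^{it_nW}\to1$ almost surely. Then $u(t_n+\cdot)\to u$ uniformly, so Step 2 shows that $u$ is Lipschitz on $\mathbb R$. This contradicts Step 1, since $\gamma<1$.
\end{proof}

\section{Supercritical tree}\label{sup}
In SUP the second factor in (\ref{coef}) depends on the backbone and is not explicit. It equals $\Ac(\beta,s_k)/\Eb[L]$, where
\[\Ac(\beta,s)=\Eb\Big[\sum_{v\in V}B_vG_{t_v}^s\Big].\]
This definition makes sense for every $\beta>1$.

\begin{lem}\label{back}
The function $\beta\mapsto\Ac(\beta,s_1)$ is real-analytic on $(1,\infty)$. It tends to $\Eb[B/(d+1)]>0$ as $\beta\to\infty$.
\end{lem}
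\begin{proof}
By the \emph{record} of a block we mean the list of its signs, its moves and the pairs $(d_v,B_v)$ for $v\in V$. A sign sequence of length $n$ can form a block exactly when its partial sums are non-negative, end at a strict maximum, and have no regeneration strictly between $0$ and $n$. This condition does not involve $\beta$.

The probability $P_\beta(\mathfrak b)$ of such a record $\mathfrak b$ is the product of the probabilities of its entries. Indeed, the probability of never backtracking after the block cancels with the conditioning on never backtracking from its start. Each step contributes at most two factors which depend on $\beta$, taken from
\begin{equation}\label{fac}
\frac1{1+\beta},\qquad\frac\beta{1+\beta},\qquad\frac{1+\beta}{1+\beta d_v},\qquad\frac{\beta(d_v-1)}{1+\beta d_v}.
\end{equation}

Given the record, let $n_v$ be the number of visits to $v$. Then $rt_v$ has a gamma law with shape $n_v$ and rate $d_v+1/\beta$. The number of summands in $G_{t_v}$ is therefore negative binomial with parameter $w_v=(1-1/\beta)/(d_v+1)\leq1/2$. This gives
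\begin{equation}\label{ser}
\Ac(\beta,s)=\sum_{\mathfrak b}P_\beta(\mathfrak b)\sum_{v\in V}B_v\sum_{j\geq1}\binom{n_v+j-1}jw_v^j(1-w_v)^{n_v}\frac{\Gamma(j+s)}{\Gamma(j)}.
\end{equation}

Fix $\beta_0>1$ and a small $\eta>0$, and let $\beta$ lie in a sufficiently small complex neighbourhood of $\beta_0$. Each of $w_v$, $1-w_v$ and the factors in (\ref{fac}) has modulus at most $e^\eta$ times its value at $\beta_0$, uniformly in $d_v$. Also $|\Gamma(j+s_1)/\Gamma(j)|\leq Ce^{\eta j}$. For $0\leq w\leq1/2$,
\[\sum_{j\geq1}\binom{n+j-1}jw^j(1-w)^ne^{2\eta j}=\Big(\frac{1-w}{1-we^{2\eta}}\Big)^n-(1-w)^n\leq Cnwe^{C_1\eta n},\]
where $C_1$ is an absolute constant. By (\ref{Bd}), the series (\ref{ser}) at $s=s_1$ is therefore dominated by
\[C\,\Eb_{\beta_0}\Big[Ne^{(3+C_1)\eta N}\sum_{v\in V}B_v/d_v\Big]\leq C\,\Eb_{\beta_0}\big[N^2e^{(3+C_1)\eta N}\big].\]
This is finite for small $\eta$, which proves analyticity.

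Now let $\beta\to\infty$, so that $s_1\to0$ and $|\Gamma(j+s_1)/\Gamma(j)|\leq Cj$. Blocks with $N=1$ contribute
\[\frac\beta{1+\beta}\,\Eb\Big[B\sum_{j\geq1}w^j(1-w)\frac{\Gamma(j+s_1)}{\Gamma(j)}\Big],\qquad w=\frac{1-1/\beta}{d+1},\]
which tends to $\Eb[B/(d+1)]$. By (\ref{Bd}), the other blocks contribute at most $C\Eb[N^2\ind_{\{N\geq2\}}]$.

Within a block, $\tilde Y$ must step down from every level strictly between its initial and final levels. A block of length $n$ therefore has at least $(n-1)/3$ negative signs. Hence $\Pb(N=n)\leq2^n\beta^{-(n-1)/3}$, and the contribution of the other blocks tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rarethm}(i)]
By Proposition \ref{four}, each $\beta\in\Ec$ is a zero of $\Eb[S^{s_1}]$ or of $\Ac(\beta,s_1)$. The function $h(s)=f(qs)/q$ has radius of convergence at least $1/q>1$, so we may take $a_0=1$. By Proposition \ref{Szero}, the first function has finitely many zeros in $[\beta_c,\infty)$. By Lemma \ref{back}, so does the second.
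\end{proof}

\end{document}
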